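\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hb}{\mathscr{H}(b)}
\newcommand{\Sd}{\mathscr{S}_d}
\newcommand{\Ld}{\mathscr{L}_d}
\newcommand{\Lift}{\mathrm{Lift}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\col}[2]{\left[\begin{smallmatrix}#1\\ #2\end{smallmatrix}\right]}

\numberwithin{equation}{section}
\numberwithin{subsection}{section}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{eg}[subsection]{Example}

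\title[Free lifts of Drury-Arveson multipliers]{Free lifts of Drury-Arveson multipliers:\\ uniqueness, inner lifts and extreme points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a contractive operator-valued multiplier $b$ of Drury-Arveson space, $d\geq 2$, has exactly one contractive lift to the full Fock space. This happens if and only if $b$ is column-extreme or the equation $z_1f_1+\dots+z_df_d=0$ has no non-zero solution in the deBranges-Rovnyak space of $b$. The conjecture of Jury and Martin that uniqueness characterizes quasi-extreme multipliers fails on every infinite dimensional coefficient space, and we find the exact range of dimensions in which it holds.

We then describe the lifts on both sides of this dichotomy. If a scalar $b$ is not an extreme point, its generic lift is inner. If it is an extreme point, its unique lift is a one-variable function of a free inner function. Finally, whenever the lift is not unique, some lift is an extreme point of the free Schur class without being column-extreme. This answers a second question of Jury and Martin.
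\end{abstract}

\maketitle

\section{Introduction}

For a contractive analytic function $b\not\equiv 1$ on the unit disk, with deBranges-Rovnyak space $\Hb$ and Aleksandrov-Clark measure $\mu_b$, the following conditions are classically equivalent \cite{Sarason}:
\begin{enumerate}
\item $b$ is an extreme point of the Schur class;
\item the only analytic $a$ with $|a|^2+|b|^2\leq 1$ is $a=0$;
\item $b\notin\Hb$;
\item the constant $1$ lies in the closed span of $\zeta,\zeta^2,\dots$ in $L^2(\mu_b)$.
\end{enumerate}

In $d\geq2$ variables there are two Schur classes to consider. The commutative class $\Sd(\H,\J)$ consists of the contractive multipliers from $H^2_d\otimes\H$ to $H^2_d\otimes \J$, where $H^2_d$ is Drury-Arveson space. The free class $\Ld(\H,\J)$ consists of the contractive left multipliers from $F^2_d\otimes\H$ to $F^2_d\otimes\J$, where $F^2_d$ is the full Fock space. Substituting commuting variables for free ones maps the second class onto the first \cite{DP-NP}, and the preimages of $b$ are its \emph{free lifts}. In either class, $b$ is called \emph{column-extreme} if there is no non-zero multiplier $a$ for which $\col{b}{a}$ is contractive. The analogue of condition (4) is called \emph{quasi-extremity} \cite{Jury,JM-AC}. It is defined when $\H=\J$ and $I-b(z)$ is invertible, and it is then equivalent to column-extremity.

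Jury and Martin \cite{JM} identified the free lifts of such a $b$ with the completely positive extensions of its Aleksandrov-Clark map $\mu_b$ to the free disk system. They proved that a quasi-extreme $b$ has a unique free lift, and that the converse holds if $\dim\H<\infty$ \cite[Corollaries 7.1 and 7.2]{JM}. They conjectured the converse for all separable $\H$ \cite[Remark 7.3]{JM}.

Our first aim is to solve this uniqueness problem for arbitrary coefficient spaces, with no invertibility assumption. The answer involves the space
$$\N_b:=\{(f_1,\dots,f_d)\in\Hb^d:\ z_1f_1+\dots+z_df_d\equiv0\}.$$
Throughout, $2\le d<\infty$, and $\H,\J$ are non-zero and separable.

\begin{thm}\label{thmA}
\begin{enumerate}
\item[(i)] A multiplier $b\in\Sd(\H,\J)$ has exactly one free lift if and only if $b$ is column-extreme or $\N_b=\{0\}$.
\item[(ii)] Fix $\H$ and $\J$. Uniqueness of the free lift is equivalent to column-extremity for all $b\in\Sd(\H,\J)$ with $\|b(0)\|<1$ if and only if
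$$\dim\H<\infty\qquad\text{and}\qquad\dim\H\leq d\cdot\dim\J.$$
\item[(iii)] If $\dim\H=\infty$, there is a $b\in\Sd(\H,\H)$ which has a unique free lift and is not quasi-extreme. One can arrange that $b(0)=0$ and that $bh\not\equiv0$ for all $h\neq0$.
\end{enumerate}
\end{thm}

Our second aim is to say what the lifts look like. A free multiplier is \emph{inner} if it is an isometry. For scalar $b$, Hartz proved that column-extreme multipliers and extreme points of $\Sd:=\Sd(\C,\C)$ are the same thing \cite[Theorem 4.6]{Hartz}, completing \cite{JM-ext}. Aleman, Hartz, McCarthy and Richter showed that if $b$ has multiplier norm one and attains this norm, then its lift is unique and inner \cite[Theorem 6.2]{AHMR}. The next theorem covers every scalar $b$.

\begin{thm}\label{thmB}
Let $b\in\Sd$.
\begin{enumerate}
\item[(i)] If $b$ is not an extreme point, then its inner lifts form a dense $G_\delta$ subset of the set of all free lifts, in the weak operator topology.
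\item[(ii)] If $b$ is an extreme point, then its unique free lift is $f(W)$, for some scalar free inner function $W$ with $W(0)=0$ and some $f$ in the Schur class of the disk.
\end{enumerate}
Consequently, $b$ has no inner lift if and only if $b$ is an extreme point and $b=f\circ w$, where $f$ is a non-inner Schur function on the disk and $w\in\Sd$ vanishes at $0$ and has an inner lift.
\end{thm}

Part (i) is a free counterpart of the theorems of Nevanlinna and Adamyan-Arov-Kre\u{\i}n that indeterminate interpolation problems have inner solutions \cite[Chapter IV]{Garnett}.

Every column-extreme element of $\Ld:=\Ld(\C,\C)$ is an extreme point \cite[Corollary 6.8]{JM-CE}. Hartz's proof of the commutative converse uses the column-row property, which fails in Fock space \cite{AJP}, and the free converse is recorded as an open problem in \cite[Section 3]{JM-sub}. It fails over every multiplier whose lift is not unique.

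\begin{thm}\label{thmC}
If $b\in\Sd(\H,\J)$ has more than one free lift, then it has a free lift which is an extreme point of $\Ld(\H,\J)$ and is not column-extreme. In particular, $\Ld$ has extreme points which are not column-extreme.
\end{thm}

The proofs use a bijective parametrization of all free lifts by a free Schur class (Theorem \ref{param}). The method behind this parametrization is not new. It is the Redheffer description of the extensions of an isometry, as used in abstract interpolation \cite{KKY,BB}, and the form of Theorem \ref{thmA}(i) will be familiar from commutant lifting \cite{ACF}. A description of the extensions of $\mu_b$ by extensions of a partial isometry is in \cite{JM-AC}. We prove the version we need, because the later arguments depend on an injectivity property of its coefficients.

\subsection{Preliminaries}\label{prelim}

Inner products are conjugate linear in the first argument. We regard $F^2_d$ as the space of square-summable series $\sum_\alpha Z^\alpha x_\alpha$ in free variables $Z_1,\dots,Z_d$, indexed by words $\alpha$. The \emph{order} of a series is the least length of a word with non-zero coefficient. Let $R_j$ be right multiplication by $Z_j$. The left multipliers are exactly the bounded operators which intertwine the $R_j$ \cite{DP-inv,Pop-multi}. We use one symbol for a multiplier and its series, and write $L^\infty_d$ for the algebra of scalar multipliers. It has no zero divisors.

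On $\Ld(\H,\J)$ the weak operator topology (WOT) is compact and metrizable, and it is the topology of weak convergence of coefficients. Taking Ces\`aro means shows that every element is a limit, coefficientwise in norm, of polynomials of multiplier norm less than one.

Let $\sigma$ denote substitution of commuting variables $z_j$ for the $Z_j$. It is defined and multiplicative on all formal series. If $H^2_d$ is identified with symmetric Fock space, then $\sigma$ acts on $F^2_d$ as the orthogonal projection. The set
$$\Lift(b):=\{B\in\Ld(\H,\J):\ \sigma B=b\}$$
is WOT-closed. Left lifts determine right lifts by transposition, so we use only the former. The space $\Hb$ has reproducing kernel
$$k^b(z,w)=\frac{I-b(z)b(w)^*}{1-zw^*};\qquad z,w\in\B^d,$$
and it equals the range of $(I-M_bM_b^*)^{1/2}$ with the range norm $\|\cdot\|_b$. We write $k_w:=k^b(\cdot,w)$.

An operator $T$ on $F^2_d$ is \emph{Toeplitz} if $R_i^*TR_j=\delta_{ij}T$. In that case $B^*TB'$ is Toeplitz for all $B,B'\in L^\infty_d$. If $T$ is self-adjoint and $t=T1$, then $\ip{Z^{\delta\alpha}}{TZ^\alpha}=t_\delta$, and $\ip{Z^\beta}{TZ^\alpha}=0$ unless one word is a suffix of the other. We use the following theorem of Popescu.

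\begin{lemma}[\cite{Pop-multi,Pop-entropy}]\label{factor}
A positive invertible Toeplitz operator on $F^2_d$ equals $\Psi^*\Psi$ for some invertible $\Psi\in L^\infty_d$.
\end{lemma}

A \emph{colligation} with state space $\X$ is an operator
$$U=\begin{bmatrix}A&\mathbf B\\ C&D\end{bmatrix}:\X\oplus\H\to\X^d\oplus\J.$$
Put $ZA=\sum_j Z_jA_j$. The \emph{observability map} and the \emph{transfer function} of $U$ are
$$\Omega=C(I-ZA)^{-1},\qquad B=D+\Omega\, Z\mathbf B.$$
Given an initial state $\xi_\emptyset\in\X$ and a formal input series $u$, the \emph{system equations}
\begin{equation}\label{system}
(\xi_{j\alpha})_{j=1}^d\oplus y_\alpha=U(\xi_\alpha\oplus u_\alpha)
\end{equation}
have the output $y=\Omega\xi_\emptyset+Bu$. If $U$ is isometric, then
\begin{equation}\label{energy}
\sum_{|\alpha|<n}\|y_\alpha\|^2+\sum_{|\alpha|=n}\|\xi_\alpha\|^2=\|\xi_\emptyset\|^2+\sum_{|\alpha|<n}\|u_\alpha\|^2 .
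\end{equation}
If $U$ is contractive, this holds with $\leq$, so that $B\in\Ld(\H,\J)$. Conversely, every $B\in\Ld(\H,\J)$ is the transfer function of a co-isometric colligation, and for any such colligation
\begin{equation}\label{coiso}
\Omega\Omega^*=I-BB^*\quad\text{on }F^2_d\otimes\J;
\end{equation}
see \cite[Theorem 3.1]{BBF}. Compressing to $H^2_d\otimes\J$ gives $k^b(z,w)=\Omega(z)\Omega(w)^*$, where $b=\sigma B$.

\section{The set of free lifts}

Fix $b\in\Sd(\H,\J)$. The identity $zw^*k^b(z,w)+I=k^b(z,w)+b(z)b(w)^*$ shows that
\begin{equation}\label{V}
V(w^*k_wg\oplus g):=k_wg\oplus b(w)^*g;\qquad w\in\B^d,\ g\in\J,
\end{equation}
extends to a unitary between closed subspaces $\mathcal D\subseteq\Hb^d\oplus\J$ and $\mathcal R\subseteq\Hb\oplus\H$. By the reproducing property, $\mathcal D^\perp=\N_b\oplus\{0\}$, and $\mathcal R^\perp$ is
$$\E_b:=\{f\oplus h\in\Hb\oplus\H:\ f+bh\equiv0\}.$$
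We usually write $\N$ and $\E$ for these two spaces.

Define a unitary colligation $U_0$ with state space $\Hb$, input space $\H\oplus\N$ and output space $\J\oplus\E$ by
$$U_0(p\oplus\zeta)=(V^*P_{\mathcal R}\,p+\zeta)\oplus P_\E\, p;\qquad p\in\Hb\oplus\H,\ \zeta\in\N.$$
Denote its observability map and transfer function by
$$\begin{bmatrix}\Omega_1\\ \Omega_2\end{bmatrix}\qquad\text{and}\qquad \Sigma=\begin{bmatrix}\Sigma_{11}&\Sigma_{12}\\ \Sigma_{21}&\Sigma_{22}\end{bmatrix}\in\Ld(\H\oplus\N,\J\oplus\E).$$
The input $\zeta$ enters only the state, so $\Sigma_{22}(0)=0$. The operator $\Sigma_{21}(0)h=P_\E(0\oplus h)$ has dense range, because its adjoint $f\oplus h\mapsto h$ is injective on $\E$.

\begin{lemma}\label{extend}
Let $U$ be a contractive colligation with state space $\Hb\oplus\X'$, input space $\H$ and output space $\J$, such that $U^*$ extends $V$. Then its transfer function is a free lift of $b$, and $\sigma\Omega(f\oplus x')=f$. Likewise,
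$$\sigma\Omega_1f=f,\qquad\sigma\Sigma_{11}=b,\qquad\sigma\Sigma_{12}=0.$$
\end{lemma}

\begin{proof}
The first component of \eqref{V} reads $(wA)^*k_wg+C^*g=k_wg$, so $\Omega(w)^*g=k_wg$. The second then reads $(D+\Omega(w)w\mathbf B)^*g=b(w)^*g$. The same computation applies to $U_0$, since $U_0^*(w^*k_wg\oplus g\oplus0)=k_wg\oplus b(w)^*g\oplus0$.
\end{proof}

\begin{lemma}\label{inj}
Left multiplication by $\Sigma_{12}$ is injective on $\N$-valued formal series.
\end{lemma}

\begin{proof}
Suppose that $\Sigma_{12}\zeta=0$ and $\zeta\ne0$. Let $\alpha$ be a shortest word with $\zeta_\alpha\neq0$, and write $\zeta_\alpha=(f_1,\dots,f_d)$. Solve \eqref{system} for $U_0$ with initial state $0$ and input $0\oplus\zeta$. Then $\xi_\alpha=0$ and $\xi_{j\alpha}=f_j$. Restricting this solution to the words $\beta j\alpha$ gives another solution, indexed by $\beta$, with initial state $f_j$. Its $\J$-valued output vanishes, so
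$$0=\Omega_1f_j+\Sigma_{12}\sum_\beta Z^\beta\zeta_{\beta j\alpha}.$$
Applying $\sigma$ gives $f_j=0$ for every $j$, a contradiction.
\end{proof}

\begin{thm}\label{param}
The formula
$$B_Q:=\Sigma_{11}+\Phi_Q\,Q\,\Sigma_{21},\qquad\Phi_Q:=\Sigma_{12}(I-Q\Sigma_{22})^{-1},$$
with the inverse taken as a formal series, defines a bijection $Q\mapsto B_Q$ from $\Ld(\E_b,\N_b)$ onto $\Lift(b)$.
\end{thm}

\begin{proof}
Let $U':\X'\oplus\E\to(\X')^d\oplus\N$ be a contractive colligation with transfer function $Q$ and observability map $\Omega'$. Define a colligation with state space $\Hb\oplus\X'$ by
$$U:=V^*\oplus U':\ \mathcal R\oplus(\X'\oplus\E)\to\mathcal D\oplus((\X')^d\oplus\N).$$
Solve \eqref{system} for $U$ with initial state $f\oplus x'$ and input $u$, and call the state $\xi\oplus\xi'$. Put $e_\alpha=P_\E(\xi_\alpha\oplus u_\alpha)$, and let $\zeta_\alpha$ be the $\N$-component of $U'(\xi'_\alpha\oplus e_\alpha)$. These sequences solve the system equations of $U_0$ and of $U'$. Hence
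\begin{equation}\label{loop}
y=\Omega_1f+\Sigma_{11}u+\Sigma_{12}\zeta,\qquad e=\Omega_2f+\Sigma_{21}u+\Sigma_{22}\zeta,\qquad\zeta=\Omega'x'+Qe .
\end{equation}
Eliminating $e$ and $\zeta$ shows that $U$ has transfer function $B_Q$ and observability map
\begin{equation}\label{obs}
\Omega(f\oplus x')=(\Omega_1+\Phi_QQ\Omega_2)f+\Phi_Q\Omega'x'.
\end{equation}
By Lemma \ref{extend}, $B_Q\in\Lift(b)$.

Conversely, let $B\in\Lift(b)$ have a co-isometric colligation $U$ on $\X$. Since $k^b(z,w)=\Omega(z)\Omega(w)^*$, the map $k_wg\mapsto\Omega(w)^*g$ embeds $\Hb$ isometrically in $\X$. Write $\X=\Hb\oplus\X'$. The definitions of $\Omega$ and $B$ give
$$U^*(w^*\Omega(w)^*g\oplus g)=\Omega(w)^*g\oplus b(w)^*g.$$
Thus the isometry $U^*$ extends $V$. It follows that $U=V^*\oplus U'$ for a co-isometric $U'$, and so $B=B_Q$ for some $Q$.

Finally, put $\widetilde Q=(I-Q\Sigma_{22})^{-1}Q$, which determines $Q=\widetilde Q(I+\Sigma_{22}\widetilde Q)^{-1}$. If $B_{Q_1}=B_{Q_2}$, Lemma \ref{inj} gives $(\widetilde Q_1-\widetilde Q_2)\Sigma_{21}=0$. Since $\Sigma_{21}(0)$ has dense range, induction on word length gives $\widetilde Q_1=\widetilde Q_2$.
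\end{proof}

\begin{remark}
The constant parameters $Q$ give colligations $V^*\oplus Q$ on $\Hb$ itself. These are the canonical deBranges-Rovnyak colligations of $b$, which are matched in \cite[Theorem 7.13]{JM} with a distinguished family of lifts.
\end{remark}

\section{Uniqueness of free lifts}

The first two assertions of the next lemma go back to \cite{JM-AC,JM-ext,JM-CE}.

\begin{lemma}\label{CE}
A multiplier $b\in\Sd(\H,\J)$ is column-extreme if and only if $\E_b=\{0\}$. If $\H=\J$ and $I-b(z)$ is invertible on $\B^d$, this holds if and only if $b$ is quasi-extreme.

If $\H=\C$ and $\E_b\neq\{0\}$, then $\dim\E_b=1$, and $|a(0)|\leq|\Sigma_{21}(0)|$ for every scalar multiplier $a$ such that $\col ba$ is contractive.
\end{lemma}

\begin{proof}
If $\E\neq\{0\}$, then $\sigma\Sigma_{21}\neq0$ and $\col{b}{\sigma\Sigma_{21}}$ is contractive.

Conversely, let $\col ba$ be contractive with $a\neq0$. We may take $a$ to be a single row. Choose a monomial of least degree whose coefficient $h^*$ in $a$ is non-zero, and let $c$ be the $H^2_d$ norm of this monomial. Then $\|ax\|\geq c\,|\ip{h}{x(0)}|$ for all $x\in H^2_d\otimes\H$. By Douglas' lemma, the constant function $ch$ equals $(I-M_b^*M_b)^{1/2}v$ for some $v$ with $\|v\|\leq1$. Hence $c\,bh=(I-M_bM_b^*)^{1/2}M_bv$ lies in $\Hb$, so $\E\ne\{0\}$. Moreover,
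$$c^2\|bh\|_b^2\leq\|M_bv\|^2\leq1-c^2\|h\|^2.$$
When $\H=\C$, this gives $|a(0)|^2\leq(1+\|b\|_b^2)^{-1}$. In that case $\E$ is spanned by $(-b)\oplus1$, so the right side equals $\|P_\E(0\oplus1)\|^2=|\Sigma_{21}(0)|^2$.

Quasi-extremity means that $H^2_0(\mu_b)=H^2(\mu_b)$. The Cauchy transform is a unitary from $H^2(\mu_b)$ onto the Herglotz space $(I-b)^{-1}\Hb$. It carries $H^2_0(\mu_b)^\perp$ onto the constant functions in that space \cite[Section 2]{JM-AC}. So $b$ is quasi-extreme if and only if $(I-b)h\notin\Hb$ for all $h\neq0$. Now
$$(I-b)h=k_0h-b\,(I-b(0)^*)h,$$
and $I-b(0)^*$ is invertible. The condition is therefore equivalent to $\E=\{0\}$.
\end{proof}

We will also need the inclusion
\begin{equation}\label{almost}
z_j\Hb\subseteq\Hb+b\H;\qquad1\leq j\leq d.
\end{equation}
To see it, let $\mathbf f\in\Hb^d$ and write $VP_{\mathcal D}(\mathbf f\oplus0)=f\oplus h$. Pairing with the vectors in \eqref{V} gives $\sum_jw_j\mathbf f_j(w)=f(w)+b(w)h$.

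\begin{prop}\label{dim}
If $\dim\H<\infty$ and $\N_b=\{0\}$, then $\J$ and $\Hb$ are finite dimensional, $b$ is rational, and
$$\dim\H=\dim\J+(d-1)\dim\Hb+\dim\E_b.$$
\end{prop}

\begin{proof}
By \eqref{almost}, the $f\in\Hb$ for which $z_1f$ and $z_2f$ both lie in $\Hb$ form a subspace of codimension at most $2\dim\H$. For each such $f$ we have $(z_2f,-z_1f,0,\dots,0)\in\N$, so $f=0$. Thus $\dim\Hb\leq2\dim\H$. Since $V$ maps $\Hb^d\oplus\J$ unitarily onto $(\Hb\oplus\H)\ominus\E$, the dimension formula follows. The colligation $U_0$ is finite dimensional, so $b=\sigma\Sigma_{11}$ is rational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
(i) The class $\Ld(\E,\N)$ is a single point exactly when $\E$ or $\N$ is zero. Apply Theorem \ref{param} and Lemma \ref{CE}.

(ii) Suppose that $\dim\H<\infty$ and $\|b(0)\|<1$, and that $b$ has a unique lift but is not column-extreme. Then $\N=\{0\}$ and $\dim\E\geq1$. Since $k^b(0,0)$ is invertible, $\dim\Hb\geq\dim\J$. Proposition \ref{dim} gives $\dim\H>d\dim\J$.

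Conversely, if $\dim\H=\infty$ or $\dim\H>d\dim\J$, we can write $\H=\J^d\oplus\H_0$ with $\H_0\ne\{0\}$. Take $b=[z_1I,\dots,z_dI,0]$. Then $\Hb$ consists of the constants, so $\N=\{0\}$, while $0\oplus\H_0\subseteq\E$.

(iii) Consider the row of length $2d$
$$\beta(z)=\Big[\tfrac{z_1}{\sqrt2},\ \tfrac{z_1^2}{\sqrt2},\ \tfrac{z_1z_2}{\sqrt2},\dots,\tfrac{z_1z_d}{\sqrt2},\ z_2,\dots,z_d\Big].$$
Its entries are linearly independent, and
$$1-\beta(z)\beta(w)^*=(1-zw^*)\big(1+\tfrac12z_1\overline{w_1}\big).$$
Let $b=\beta\otimes I_\H$, and identify $\H^{2d}$ with $\H$ by a unitary. Then $b\in\Sd(\H,\H)$, $b(0)=0$, and $bh\not\equiv0$ for $h\neq0$. Also $\Hb=\H\oplus z_1\H$. The $2d$ monomials $z_j$ and $z_1z_j$ are distinct, so $\N=\{0\}$ and the lift is unique. If $h$ lies in the first summand of $\H^{2d}$, then $bh\in z_1\H\subseteq\Hb$. By Lemma \ref{CE}, $b$ is not quasi-extreme.
\end{proof}

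\section{Inner lifts}

\subsection{The indeterminate case}
Here we allow $b$ to be a column. Assume that $b\in\Sd(\C,\J)$ is not column-extreme, and identify $\E$ with $\C$. Since $b\in\Hb$, the space $\Hb$ is non-zero, and by \eqref{almost} it is invariant under each $z_j$. It is therefore infinite dimensional. So is $\N$, which contains $(z_2f,-z_1f,0,\dots,0)$ for every $f\in\Hb$.

\begin{prop}\label{Sigmainner}
Under these assumptions, $\Sigma$ is inner.
\end{prop}

\begin{proof}
Let $F=\col{\Sigma_{11}}{\Sigma_{21}}$. By Lemma \ref{factor}, $\frac12(I+F^*F)=\Psi^*\Psi$ with $\Psi$ invertible in $L^\infty_d$. Both $\Psi$ and $F\Psi^{-1}$ are contractive, and hence so is
$$\begin{bmatrix}(\Psi\otimes I_\J)\,\Sigma_{11}\Psi^{-1}\\ \Sigma_{21}\Psi^{-1}\end{bmatrix}.$$
The first entry is again a lift of $b$, because $\sigma\Psi$ commutes with $b$. Lemma \ref{CE} now gives $|\Sigma_{21}(0)/\Psi(0)|\leq|\Sigma_{21}(0)|$. Since $\|\Psi1\|\leq1$, it follows that $\Psi$ is a unimodular constant. Thus $F$ is inner.

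Let $A$ and $\mathbf B$ be the state and input operators of $U_0$, and put
$$q(f)^2:=\lim_n\sum_{|\alpha|=n}\|A^\alpha f\|_b^2;\qquad f\in\Hb.$$
The sums decrease, so $q$ is a continuous seminorm, and $q(f)^2=\sum_jq(A_jf)^2$. Apply \eqref{energy} with initial state $0$ and constant input $1\oplus0$. Since $F$ is inner, we get $q(\mathbf B_j(1\oplus0))=0$ for each $j$. By \eqref{V},
$$A_jk_wg=\overline{w_j}\,k_wg-\mathbf B_j(b(w)^*g\oplus0).$$
Hence $q(k_wg)=\|w\|\,q(k_wg)$, which forces $q(k_wg)=0$. So $q\equiv0$, and \eqref{energy} shows that $\Sigma$ is isometric on polynomials.
\end{proof}

\begin{remark}
The link between innerness of such a column and the vanishing of $q$ appears in \cite{JM-sub}. There it is asked whether the maximal outer complement of an arbitrary non-column-extreme free multiplier yields an inner column. Our argument uses the freedom to change the lift, and it does not answer that question.
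\end{remark}

\begin{lemma}\label{decouple}
Let $G\in\Ld$, $\rho=\|G1\|^2$ and $S_m=Z_1^mZ_2$. For all $n\geq 0$ and $x\in F^2_d$,
$$\lim_{m\to\infty}\|(GS_m)^nx\|^2=\rho^n\|x\|^2.$$
\end{lemma}

\begin{proof}
Let $T$ be self-adjoint Toeplitz, let $t=T1$, and let $s$ be the word $1^m2$. The series $S_m^*TS_m1$ has constant term $t_\emptyset$. Its coefficient at $\alpha\neq\emptyset$ is $t_\delta$ if $s\alpha=\delta s$, and is zero if no such $\delta$ exists. Comparing the letters in position $m+1$ shows that any such $\delta$ has $|\delta|>m$. Therefore
\begin{equation}\label{tail}
\|S_m^*TS_m1-t_\emptyset\|^2\leq\sum_{|\delta|>m}|t_\delta|^2.
\end{equation}
Put $T_{n,m}=(GS_m)^{*n}(GS_m)^n$. We show by induction on $n$ that $T_{n,m}\to\rho^nI$ strongly. If this holds for $n$, then $G^*T_{n,m}G1\to\rho^nG^*G1$ in $F^2_d$. By \eqref{tail}, $T_{n+1,m}1\to\rho^{n+1}1$. The description of the matrix entries in Subsection \ref{prelim} then gives $T_{n+1,m}Z^\alpha\to\rho^{n+1}Z^\alpha$ for each $\alpha$. These operators are contractions, so they converge strongly.
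\end{proof}

\begin{thm}\label{generic}
If $b\in\Sd(\C,\J)$ is not column-extreme, then its inner lifts form a dense $G_\delta$ in $\Lift(b)$.
\end{thm}

\begin{proof}
For $B\in\Ld(\C,\J)$, the positive Toeplitz operator $I-B^*B$ has constant diagonal $1-\|B1\|^2$. So $B$ is inner if and only if $\|B1\|=1$. The sets $\{B:\|B1\|^2>1-\epsilon\}$ are WOT-open, and by Baire's theorem it suffices to show that each is dense in $\Lift(b)$. Every coefficient of $B_Q$ depends norm-continuously on finitely many coefficients of $Q$. It is therefore enough to approximate $B_{Q_0}$, where $Q_0$ is a polynomial with $\|Q_0\|<1$.

Choose a unit vector $\nu\in\N$ orthogonal to all coefficients of $Q_0$, and factor $I-Q_0^*Q_0=\Psi^*\Psi$ by Lemma \ref{factor}. For $u,v\in F^2_d$, define
$$e=(I-\Sigma_{22}Q_0)^{-1}(\Sigma_{21}u+\Sigma_{22}\nu v),\qquad\zeta=Q_0e+\nu v,\qquad y=\Sigma_{11}u+\Sigma_{12}\zeta.$$
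Then $\Sigma(u\oplus\zeta)=y\oplus e$, and Proposition \ref{Sigmainner} gives
$$\|y\|^2+\|e\|^2=\|u\|^2+\|Q_0e\|^2+\|v\|^2.$$
Hence $\Sigma':u\oplus v\mapsto y\oplus\Psi e$ is an inner multiplier. We have $\Sigma'_{11}=B_{Q_0}$, and $\Sigma'_{12}=\Phi_{Q_0}\nu\neq0$ by Lemma \ref{inj}. So $G:=\Sigma'_{22}$ satisfies $\rho:=\|G1\|^2<1$.

For $\lambda\in\T$, the column $Q_0+\lambda\nu S_m\Psi$ is contractive. The corresponding lift is obtained by setting $v=\lambda S_m\Psi e$, and it equals
$$B^{\lambda,m}=B_{Q_0}+\sum_{n\geq0}\lambda^{n+1}\,\Sigma'_{12}S_m(GS_m)^n\Sigma'_{21}.$$
Put $x_n=(GS_m)^n\Sigma'_{21}1$. Since $\Sigma'$ is inner,
$$\|B_{Q_0}1\|^2=1-\|x_0\|^2,\qquad\|\Sigma'_{12}S_mx_n\|^2=\|x_n\|^2-\|x_{n+1}\|^2.$$
Parseval's identity, applied to each coefficient, gives
$$\int_\T\|B^{\lambda,m}1\|^2\,\frac{|d\lambda|}{2\pi}\geq1-\|x_n\|^2\qquad\text{for every }n.$$
Fix $n$ with $\rho^n<\epsilon$. By Lemma \ref{decouple}, for all large $m$ there is a $\lambda_m\in\T$ with $\|B^{\lambda_m,m}1\|^2>1-\epsilon$. These lifts agree with $B_{Q_0}$ on words of length at most $m$, so they converge to it.
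\end{proof}

\subsection{The determinate case}
If $W\in\Ld$ is inner and $W(0)=0$, then $W$ is a pure isometry. For $f\in H^\infty$, the operator $f(W)$ lies in $L^\infty_d$ and is unitarily equivalent to a multiple of the Toeplitz operator $T_f$. In particular, $f(W)$ is inner if and only if $f$ is.

The next result may be compared with Cohn's theorem that the centralizer of a non-constant free power series is a power series ring in one variable \cite{Cohn}. The proof does not use that theorem.

\begin{thm}\label{structure}
If $b\in\Sd$ has a unique free lift $B$, then $B=f(W)$, where $W\in\Ld$ is inner, $W(0)=0$, and $f$ is in the Schur class of the disk.
\end{thm}

\begin{proof}
We may assume that $B$ is not constant. Let
$$\mathcal C:=\{G\in L^\infty_d:\ GB=BG\},$$
and let $\M$ be the closure of $\mathcal C1$ in $F^2_d$.

\emph{Step 1: $\M$ reduces $\mathcal C$.} Let $G\in\mathcal C$ and $s>0$. Factor $T:=I+sG^*G$ as $\Psi^*\Psi$ by Lemma \ref{factor}. Since $GB=BG$,
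$$T-B^*TB=(I-B^*B)+sG^*(I-B^*B)G\geq0.$$
So $\Psi B\Psi^{-1}$ is a contraction, and hence a free lift of $b$. By uniqueness it equals $B$, and thus $\Psi^{-1}\in\mathcal C$. The vector $(\Psi^{-1})^*1$ is a constant, so
$$(I+sG^*G)^{-1}1=\Psi^{-1}(\Psi^{-1})^*1\in\M.$$
Differentiating at $s=0$ gives $G^*G1\in\M$. By polarization, $G^*G'1\in\M$ for all $G,G'\in\mathcal C$. Thus $\M$ is invariant under every $G^*$, as well as under every $G$. The projection $P$ onto $\M$ therefore commutes with $\mathcal C$.

\emph{Step 2: construction of $W$.} Let $\M_0=\{g\in\M:g_\emptyset=0\}$. This space is non-zero, since it contains $B1-B(0)$. Let $k\geq1$ be the least order of a non-zero element of $\M_0$. Choose a unit vector $W\in\M_0$ orthogonal to all elements of $\M_0$ of order greater than $k$.

For $\alpha\neq\emptyset$ we have $PZ^\alpha\in\M_0$, because $1\in\M$. If $G\in\mathcal C$ and $G(0)=0$, then $GPZ^\alpha$ lies in $\M_0$ and has order at least $2k$. Hence
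\begin{equation}\label{wander}
\ip{W}{GZ^\alpha}=\ip{W}{GPZ^\alpha}=0;\qquad\alpha\neq\emptyset.
\end{equation}
The vectors $G1$ of this kind are dense in $\M_0$, so $\ip{W}{WZ^\alpha}=0$ for $\alpha\neq\emptyset$. The vectors $WZ^\alpha$ are then orthonormal, which means that $W$ is an inner multiplier. As a coefficientwise limit of elements of $\mathcal C$, it belongs to $\mathcal C$.

\emph{Step 3: division by $W$.} Suppose that $G\in\mathcal C$ commutes with $W$ and that $G(0)=0$. The operator $G':=W^*G$ is Toeplitz, and \eqref{wander} says that $(G')^*1$ is a constant. So the range of $G'R_j$ is orthogonal to $1$, and
$$G'R_j=\sum_iR_iR_i^*G'R_j=R_jG'.$$
Thus $G'\in L^\infty_d$. Also $G=W^*WG=W^*GW=G'W$. Cancelling $W$ on the right shows that $G'$ commutes with both $B$ and $W$.

Apply this to $B-B(0)$ and iterate, subtracting the constant term each time. We obtain scalars $f_j$ such that
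$$B=\sum_{j<n}f_jW^j+G_nW^n,\qquad G_n\in L^\infty_d,$$
for every $n$. The remainder has order at least $n$, so $B=\sum_jf_jW^j$ as a formal series. The vectors $W^j1$ are orthonormal, and the orthogonality of $W^j1$ to $W^nG_n1$ for $j<n$ gives $\sum_j|f_j|^2\le1$. The closed span of the $W^j1$ is a copy of $H^2$ on which $B$ acts as multiplication by $f(t)=\sum_j f_jt^j$. Hence $\|f\|_\infty\leq1$ and $B=f(W)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Hartz's theorem, $b$ is an extreme point if and only if it is column-extreme. Part (i) is then Theorem \ref{generic}, and part (ii) follows from Theorems \ref{thmA}(i) and \ref{structure}. If $b$ has no inner lift, it is an extreme point by (i). Its lift is $f(W)$ with $f$ not inner, so $b=f\circ\sigma W$. Conversely, let $b=f\circ w$ be an extreme point as in the statement, and let $W$ be an inner lift of $w$. Then $f(W)$ is the only lift of $b$, and it is not inner.
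\end{proof}

The obvious multipliers with no inner lift are the $f(z_1)$, with $f$ a non-inner extreme point of the Schur class of the disk. The following example shows that $w$ need not even be rational.

\begin{eg}
Let $p>q>0$ and $p^2+q^2=1$. Read a word in the letters $1,2$ as a walk on $\mathbb Z$ which starts at $0$ and has steps $+1$ and $-1$, respectively. Give the word the weight $p^iq^j$, where $i$ and $j$ count the two letters. Let $x_n$ be the weighted sum of the monomials whose walks end at $n$. Let $W$ be the weighted sum of those whose walks reach $1$ for the first time at their last step.

The squared weights are the probabilities of a random walk with positive drift. Hence $x_n\in F^2_d$ and $\|W\|_{F^2_d}=1$. No word occurring in $W$ is a prefix of another, so $W$ is inner. Splitting a walk at its first visit to $1$ gives $x_{n+1}=Wx_n$ for $n\geq0$. The $x_n$ are symmetric and mutually orthogonal. So $w=\sigma W$ satisfies
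$$\|\varphi(w)x_0\|_{H^2_d}=\|x_0\|\,\|\varphi\|_{H^2};\qquad\varphi\in H^\infty.$$
Also $w=pz_1+qz_2w^2$, so $w$ is not rational.

Let $f$ be an extreme point of the Schur class of the disk, and suppose that $\col{f\circ w}{a}$ is contractive. If $a\ne0$, let $a_k$ be its lowest non-zero homogeneous part. For polynomials $\varphi$ with $\varphi(0)=1$,
$$\|a_k\|^2\leq\|a\,\varphi(w)x_0\|^2\leq\|x_0\|^2\int_\T|\varphi|^2(1-|f|^2)\,\frac{|d\zeta|}{2\pi}.$$
By Szeg\"o's theorem the infimum of the right side is zero, so $a=0$. Thus $f\circ w$ is an extreme point, and it has no inner lift unless $f$ is inner.
\end{eg}

\begin{remark}
Every $b\in\Sd(\H,\J)$ with $\|M_b\|<1$ has an inner lift, for any $\H$ and $\J$. Indeed, $\Hb$ is then $H^2_d\otimes\J$ with an equivalent norm, so $\dim\N=\infty$ and there is an isometry $Q:\E\to\N$. For the isometric colligation $V^*\oplus Q$, Lemma \ref{extend} gives $\|f\|_b\leq c\|\Omega f\|$ for some constant $c$. Therefore
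$$\sum_{|\alpha|=n}\|A^\alpha f\|_b^2\leq c^2\sum_{|\beta|\geq n}\|(\Omega f)_\beta\|^2\to0,$$
and $B_Q$ is inner by \eqref{energy}. We do not characterize the matrix-valued $b$ of norm one which have inner lifts. Nor do we know, in the setting of Theorem \ref{generic}, whether $B_Q$ is inner for every inner $Q$.
\end{remark}

\section{Extreme points of the free Schur class}

Call $B\in\Ld(\H,\J)$ \emph{row-extreme} if $BB^*+\Gamma\Gamma^*\leq I$ for no non-zero $\Gamma\in\Ld(\C,\J)$. If $B+\Gamma$ and $B-\Gamma$ are both contractive, then averaging gives $BB^*+\Gamma\Gamma^*\leq I$, and the same holds for each column of $\Gamma$. So a row-extreme multiplier is an extreme point. This is the row version of the argument in \cite{JM-ext,JM-CE}. We first construct row-extreme multipliers which are not column-extreme, and then transport them to $\Lift(b)$.

\begin{prop}\label{rowgeneric}
Let $\N$ be a non-zero separable Hilbert space. The set of all $F=\col Q\Lambda\in\Ld(\C,\N\oplus\C)$ such that $Q$ is row-extreme and $\Lambda\neq0$ contains a dense $G_\delta$.
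\end{prop}

\begin{proof}
The condition $\Lambda\neq0$ defines a dense open set. Fix a word $\gamma$, a vector $e$ from an orthonormal basis of $\N$, and $\epsilon>0$. Put $k=|\gamma|+1$ and $S=Z_2^k$. A \emph{test vector} is a unit vector of the form
$$y=Z^\gamma Z_1^mZ_2\,\varphi(S)\,e;\qquad m\geq1,\quad\varphi=\sum_n\varphi_nt^n\in H^2,\quad\|\varphi\|=1.$$
For $\Gamma\in\Ld(\C,\N)$, the coefficient of $\Gamma^*y$ at the word $1^m2^{1+kn}$ is $\ip{\Gamma_\gamma}{e}\varphi_n$. Hence $\|\Gamma^*y\|\geq|\ip{\Gamma_\gamma}{e}|$.

Let $\mathcal G(\gamma,e,\epsilon)$ be the set of $F$ such that $\|Q^*y\|^2>1-\epsilon$ for some test vector $y$. This set is WOT-open. If $F$ belongs to it and $QQ^*+\Gamma\Gamma^*\leq I$, then $|\ip{\Gamma_\gamma}{e}|^2<\epsilon$. So $Q$ is row-extreme whenever $F$ lies in all of the countably many sets $\mathcal G(\gamma,e,1/n)$. It remains to show that each of these sets is dense.

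Let $F$ be a polynomial of degree at most $n_0$ with $\|F\|<1$. Choose $m>n_0$, and let $Y$ be the inner column $Z^\gamma Z_1^mZ_2\,(e\oplus0)$. Then
$$G:=F^*Y=\sum_{\delta\delta'=\gamma1^m2,\ |\delta|\leq n_0}\ip{F_\delta}{e\oplus0}Z^{\delta'}$$
is a polynomial multiplier. Each $\delta'$ ends in $2$, while the $m$ letters before the last in $\gamma1^m2$ are all $1$. The lengths of the $\delta'$ differ by less than $m$, so none is a prefix of another. Thus $G^*G=(1-s^2)I$ for some $s\in(0,1]$. Each $\delta'$ also has a $1$ among its first $k$ letters, so $S^*G=0$.

Put $\Delta=I-FF^*$, and define the polynomial column
$$\Xi:=s^{-1}(Y-FG)=s^{-1}\Delta Y.$$
Since $Y^*\Delta Y=s^2I$, the operator $s^{-1}\Delta^{1/2}Y$ is an isometry. It follows that $\Xi\Xi^*\leq\Delta$ and $\Xi^*Y=sI$. In particular the row $[F\ \ \Xi]$ is contractive.

For $0<r<1$, let
$$g_r(t)=\frac{r(1-t)}{1-r^2t},\qquad h_r(t)=\frac{1-r^2}{1-r^2t}.$$
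Then $|g_r|^2+|h_r|^2=1$ on $\T$ and $\|h_r\|_\infty=h_r(1)=1$. Therefore
$$F_r:=F\,g_r(S)+\Xi\,h_r(S)$$
is contractive, and $F_r\to F$ coefficientwise as $r\to1$. Because $S^*G=0$,
$$F_r^*Y=rG+s\,h_r(S)^*.$$
Let $x=\varphi(S)1$ with $\|\varphi\|_{H^2}=1$. Every word in $Gx$ contains the letter $1$, and no word in $h_r(S)^*x$ does. So
$$\|F_r^*Yx\|^2=r^2(1-s^2)+s^2\|T_{h_r}^*\varphi\|^2.$$
The supremum over $\varphi$ is $r^2(1-s^2)+s^2\geq r^2$. Since $Yx=y\oplus0$ for a test vector $y$, we conclude that $F_r\in\mathcal G(\gamma,e,\epsilon)$ whenever $r^2>1-\epsilon$.
\end{proof}

Taking $\N=\C$ already gives an extreme point of $\Ld$ which is not column-extreme.

\begin{prop}\label{transfer}
Let $b\in\Sd(\H,\J)$ and $Q\in\Ld(\E_b,\N_b)$.
\begin{enumerate}
\item[(i)] If $Q$ is not column-extreme, then neither is $B_Q$.
\item[(ii)] If $Q$ is row-extreme, then so is $B_Q$.
\end{enumerate}
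\end{prop}

\begin{proof}
(i) Let $\col Q\Lambda$ be contractive with $\Lambda\neq0$, and let $U'$ be a contractive colligation for it. By \eqref{loop}, the contractive colligation $V^*\oplus U'$ has transfer function
$$\begin{bmatrix}B_Q\\ \Lambda(I-\Sigma_{22}Q)^{-1}\Sigma_{21}\end{bmatrix}.$$
The lowest order coefficients of the second entry are those of $\Lambda$, multiplied on the right by $\Sigma_{21}(0)$. As $\Sigma_{21}(0)$ has dense range, this entry is non-zero.

(ii) Suppose that $B_QB_Q^*+\Gamma\Gamma^*\leq I$ with $\Gamma\neq0$. Multiplying $\Gamma$ on the right by the inner function $(Z_1Z_2-Z_2Z_1)/\sqrt2$, we may assume that $\sigma\Gamma=0$. Let $U'$ be a co-isometric colligation for $Q$, and let $\Omega$ be the observability map of the co-isometry $V^*\oplus U'$. By \eqref{coiso} and Douglas' lemma, $\Gamma=\Omega K$ for a contraction
$$K=\col{K_1}{K_2}:F^2_d\to\Hb\oplus\X'.$$
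Lemma \ref{extend} gives $K_1x=\sigma(\Gamma x)=0$ for all $x$. By \eqref{obs}, therefore, $\Gamma x=\Phi_Q\Gamma'x$, where $\Gamma':=\Omega'K_2$. This operator is non-zero, and
$$\Gamma'(\Gamma')^*\leq\Omega'(\Omega')^*=I-QQ^*.$$
Multiplication by $\Phi_Q$ commutes with the $R_j$, and it is injective on formal series by Lemma \ref{inj}. Hence $\Gamma'$ intertwines the $R_j$, so it is a multiplier. Thus $Q$ is not row-extreme.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Theorem \ref{param}, both $\E$ and $\N$ are non-zero. Proposition \ref{rowgeneric} provides a $Q_1\in\Ld(\C,\N)$ which is row-extreme and not column-extreme. Choose a unit vector $e\in\E$ and put $Q=Q_1e^*\in\Ld(\E,\N)$. Then $QQ^*=Q_1Q_1^*$, and $Q$ has the same two properties. By Proposition \ref{transfer}, the lift $B_Q$ is row-extreme, hence an extreme point, and it is not column-extreme. For the last assertion, take $b=0$ in $\Sd$.
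\end{proof}

\begin{thebibliography}{99}

\bibitem{Sarason} D.~Sarason, \emph{Sub-Hardy Hilbert spaces in the unit disk}, Wiley, New York, 1994.

\bibitem{DP-NP} K.R.~Davidson and D.R.~Pitts, Nevanlinna-Pick interpolation for non-commutative analytic Toeplitz algebras, \emph{Integral Equations Operator Theory} 31 (1998), 321--337.

\bibitem{Jury} M.T.~Jury, Clark theory in the Drury-Arveson space, \emph{J. Funct. Anal.} 266 (2014); arXiv:1308.5887.

\bibitem{JM-AC} M.T.~Jury and R.T.W.~Martin, Aleksandrov-Clark theory for Drury-Arveson space, arXiv:1608.04325.

\bibitem{JM} M.T.~Jury and R.T.W.~Martin, Non-commutative Clark measures for the free and abelian Toeplitz algebras, arXiv:1703.02034. Numbering refers to the March 2017 version.

\bibitem{Hartz} M.~Hartz, Every complete Pick space satisfies the column-row property, \emph{Acta Math.} 231 (2023); arXiv:2005.09614.

\bibitem{JM-ext} M.T.~Jury and R.T.W.~Martin, Extremal multipliers of the Drury-Arveson space, \emph{Proc. Amer. Math. Soc.} 146 (2018); arXiv:1608.04327.

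\bibitem{AHMR} A.~Aleman, M.~Hartz, J.E.~McCarthy and S.~Richter, Free outer functions in complete Pick spaces, \emph{Trans. Amer. Math. Soc.} 376 (2023); arXiv:2203.08179.

\bibitem{Garnett} J.B.~Garnett, \emph{Bounded analytic functions}, Academic Press, New York, 1981.

\bibitem{JM-CE} M.T.~Jury and R.T.W.~Martin, Column extreme multipliers of the free Hardy space, \emph{J. London Math. Soc.} 101 (2020); arXiv:1807.08371.

\bibitem{AJP} M.~Augat, M.T.~Jury and J.E.~Pascoe, Effective noncommutative Nevanlinna-Pick interpolation in the row ball, and applications, \emph{J. Math. Anal. Appl.} 492 (2020).

\bibitem{JM-sub} M.T.~Jury and R.T.W.~Martin, Sub-Hardy Hilbert spaces in the non-commutative unit row-ball, arXiv:2204.05016.

\bibitem{KKY} V.E.~Katsnelson, A.Ya.~Kheifets and P.M.~Yuditskii, An abstract interpolation problem and the extension theory of isometric operators, in \emph{Topics in interpolation theory}, Oper. Theory Adv. Appl. 95, Birkh\"auser, 1997.

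\bibitem{BB} J.A.~Ball and V.~Bolotnikov, Interpolation problems for Schur multipliers on the Drury-Arveson space: from Nevanlinna-Pick to abstract interpolation problem, \emph{Integral Equations Operator Theory} 62 (2008).

\bibitem{ACF} T.~Ando, Z.~Ceau\c{s}escu and C.~Foia\c{s}, On intertwining dilations II, \emph{Acta Sci. Math. (Szeged)} 39 (1977).

\bibitem{DP-inv} K.R.~Davidson and D.R.~Pitts, Invariant subspaces and hyper-reflexivity for free semigroup algebras, \emph{Proc. London Math. Soc.} 78 (1999), 401--430.

\bibitem{Pop-multi} G.~Popescu, Multi-analytic operators on Fock spaces, \emph{Math. Ann.} 303 (1995), 31--46.

\bibitem{Pop-entropy} G.~Popescu, Entropy and multivariable interpolation, \emph{Mem. Amer. Math. Soc.} 184 (2006).

\bibitem{BBF} J.A.~Ball, V.~Bolotnikov and Q.~Fang, Schur-class multipliers on the Fock space: de Branges-Rovnyak reproducing kernel spaces and transfer-function realizations, in \emph{Operator theory, structured matrices, and dilations}, Theta, Bucharest, 2007, 85--114.

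\bibitem{Cohn} P.M.~Cohn, \emph{Free rings and their relations}, 2nd ed., Academic Press, London, 1985.

\end{thebibliography}

\end{document}
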